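\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Variation of spherical means over arbitrary sets of radii]
{$L^p\to L^q$ bounds for the variation of spherical means
over arbitrary sets of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$, $E\subset[1,2]$ and $1<p<q<\infty$. We characterize, in terms of
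covering numbers of $E$, the $L^p\to L^q$ boundedness of the $r$-variation of
the spherical means with radii in $E$. The characterization includes all
endpoint cases, and holds for every $E$ when $r\ge\frac{d^2+1}{d^2-d}$. This
range of $r$ is optimal: for each smaller $r$ there are two bi-Lipschitz
equivalent Cantor sets whose variation operators have different mapping
properties.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\sigma$ be the rotation invariant probability measure on $S^{d-1}$ and put
$A_tf(x)=\int f(x-ty)\,d\sigma(y)$. For a nonempty set $E\subset[1,2]$ and
$1\le r\le\infty$ we consider the maximal function $M_Ef=\sup_{t\in E}|A_tf|$
and the larger function
\[
V^r_Ef(x)=M_Ef(x)+\sup_{\substack{t_1<\dots<t_n\\ t_i\in E}}
\Big(\sum_{i<n}|A_{t_{i+1}}f(x)-A_{t_i}f(x)|^r\Big)^{1/r},
\]
with the usual modification for $r=\infty$. Thus $V^\infty_Ef\approx M_Ef$.
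Operator norms are taken over $f\in C^\infty_c(\R^d)$.

The $L^p\to L^q$ bounds for $M_{[1,2]}$ are due to Schlag \cite{Sch}, Schlag
and Sogge \cite{SS} and Lee \cite{Lee}; the last endpoint was settled recently
by Lee and Zhao \cite{LZ}. Now let $d\ge3$, let $E$ have upper Minkowski
dimension $\beta$ and Assouad dimension $\gamma$, and set
\[
p_\gamma=\frac{d^2-1+2\gamma}{d^2-d}.
\]
Anderson, Hughes, Roos and Seeger \cite[Theorem 1]{AHRS} proved that
$M_E:L^p\to L^q$ when $(\frac1p,\frac1q)$ is an interior point of the
quadrangle $\cQ(\beta,\gamma)$ with vertices
\[
(0,0),\quad\big(\tfrac{d-1}{d-1+\beta},\tfrac{d-1}{d-1+\beta}\big),\quad
\big(\tfrac{d-\beta}{d-\beta+1},\tfrac1{d-\beta+1}\big),\quad
Q_4(\gamma)=\big(\tfrac1{p_\gamma},\tfrac1{dp_\gamma}\big).
\]
For some sets this is the whole range, up to the boundary, and for others it is
not. See \cite{RS} for the possible ranges, \cite{RS,LRZZ} for $d=2$, and the
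survey \cite{RS2}.

Variation bounds for spherical means go back to Jones, Seeger and Wright
\cite{JSW}. Beltran, Oberlin, Roncal, Seeger and Stovall \cite{BORSS} obtained
almost sharp $L^p\to L^q$ bounds for $V^r_{[1,2]}$. For general sets Wheeler
\cite{Wh} found an open region of admissible $(\frac1p,\frac1q,\frac1r)$
depending on $\beta$ and $\gamma$, with a restriction on $\gamma$ if $d\le3$.
Near the diagonal $p=q$ his region does not reach his necessary condition when
$\beta<1$; for $\beta=\gamma$ he showed that a conjectured fractal local
smoothing estimate would close this gap.

Our aim is to replace $M_E$ by $V^r_E$ in the theorem of \cite{AHRS}, under a
hypothesis that is both necessary and sufficient. Let $N(E,\delta)$ be the
least number of intervals of length $\delta$ that cover $E$.

\medskip
\noindent{\it Definition.} (i) With suprema over $0<\delta\le\frac12$ and over
intervals $I$ with $\delta\le|I|\le1$, let
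\begin{align*}
K_1&=\sup_\delta\ \big(\delta N(E,\delta)\big)^{\frac1q}
\Big(\int_\delta^1s^{d-p'}\,\frac{ds}s\Big)^{\frac1{p'}},\\
K_2&=\sup_{\delta,I}\ \delta^{\frac dq-\frac1p}
\big(\delta/|I|\big)^{\frac{d-1}2(1-\frac1p-\frac1q)}
N(E\cap I,\delta)^{\frac1q},\\
K_3&=\sup_\delta\ \delta^{\frac dq-\frac1p}N(E,\delta)^{\frac1r-\frac1p}.
\end{align*}
(ii) For $0<\gamma\le1$ let $\cE(\gamma)$ be the class of nonempty
$E\subset[1,2]$ with
\begin{equation}\label{assouad}
\sup_{\delta,I}\ (\delta/|I|)^\gamma N(E\cap I,\delta)<\infty .
\end{equation}

Every nonempty subset of $[1,2]$ belongs to $\cE(1)$, with a uniform bound in
\eqref{assouad}.

\begin{thm}\label{main}
Let $d\ge3$, $E\in\cE(\gamma)$ and $1<p<q<\infty$. Suppose that
$r\ge p_\gamma$ or $r>p$. Then
\begin{equation}\label{equiv}
\|V^r_E\|_{L^p\to L^q}\approx K_1+K_2+K_3,
\end{equation}
with constants depending only on $d,p,q,r,\gamma$ and the supremum in
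\eqref{assouad}. In particular, if $r\ge p_1=\frac{d^2+1}{d^2-d}$, then
\eqref{equiv} holds uniformly for all nonempty $E\subset[1,2]$.
\end{thm}

Note that $p_1\le\frac53$, so all $r\ge2$ are covered. We mention three
consequences.

(a) If $r\ge p$ then $K_3\le K_2$. Hence, for $p<q$, any $L^p\to L^q$ bound for
$M_E$ implies the same bound for $V^r_E$ for all $r>p$. This applies to the
whole interior of $\cQ(\beta,\gamma)$.

(b) $V^r_{[1,2]}$ is of strong type at $Q_4(1)$ for $r=p_1$, which is the
smallest possible $r$. At this point \cite{BORSS} gives restricted weak type
for $r>p_1$, and \cite{LZ} gives strong type for $r=\infty$.

(c) Let $E$ be the middle third Cantor set in $[1,2]$, $\beta=\log_32$,
$r\ge p_\beta$ and $1<p<q<\infty$. Then $V^r_E:L^p\to L^q$ if and only if
$(\frac1p,\frac1q)$ lies in the closed quadrangle $\cQ(\beta,\beta)$ and
$\frac dq-\frac1p\ge\beta(\frac1r-\frac1p)$.

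Away from the boundary, Theorem \ref{main} can be expressed through dimensions.
The Legendre--Assouad function of $E$ (see \cite{BRRS}) is the finite convex
function
\[
\nu^\sharp(\alpha)=\limsup_{\delta\to0}
\frac{\log\sup_{\delta\le|I|\le1}|I|^{-\alpha}N(E\cap I,\delta)}{\log(1/\delta)}.
\]

\begin{corollary}\label{cor}
Let $d\ge3$ and let $E\subset[1,2]$ have upper Minkowski dimension $\beta$ and
Assouad dimension $\gamma$. Let $1<p\le q<\infty$, and let $r\ge p_1$ or
$r>\min(p,p_\gamma)$. Then $V^r_E:L^p\to L^q$ is bounded if
\[
\tfrac dp-\tfrac{1-\beta}q<d-1,\qquad
\tfrac1q\nu^\sharp\big(\tfrac{d-1}2(\tfrac q{p'}-1)\big)
<\tfrac{d-1}2-\tfrac{d+1}2(\tfrac1p-\tfrac1q),\qquad
\beta(\tfrac1r-\tfrac1p)<\tfrac dq-\tfrac1p ,
\]
and unbounded if one of these inequalities is strictly reversed.
\end{corollary}

The emphasis here is on finite $r$; for $r=\infty$ the corollary can be deduced
by interpolation from the $L^2$ estimates in \cite{BRRS}.

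One would like to have such a characterization for all $r\ge1$. Our second
theorem shows that none exists in terms of covering numbers. Below $p_\gamma$
the additive structure of $E$ enters.

\begin{thm}\label{threshold}
Let $d\ge3$, $0<\gamma\le1$ and $1\le r<p_\gamma$. There are exponents
$1<p<q<\infty$ and self-similar sets $E,E'\in\cE(\gamma)$ such that
\begin{enumerate}
\item[(i)] $E'=\phi(E)$ for an increasing bi-Lipschitz map $\phi:\R\to\R$, so
that $N(E\cap I,\delta)\approx N(E'\cap\phi(I),\delta)$ for all $I$ and
$\delta$;
\item[(ii)] $V^r_{E'}$ is bounded from $L^p$ to $L^q$, and $V^r_E$ is not.
\end{enumerate}
\end{thm}

\noindent{\it Remark.} We do not decide the endpoint cases on the diagonal
$p=q$, for which see \cite[\S3]{RS2}. For $d=2$ the arguments of
\S\S\ref{above}, \ref{below} and \ref{nec} give \eqref{equiv} for every $E$
when $p<2$ and $r>p$. The other planar cases are not treated.

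\subsection*{This paper}
In \S\ref{prelim} we pass to frequency localized model operators. They are
estimated for $q>p'$ in \S\ref{above}, for $q\le p'$ in \S\ref{below}, and for
$r<p$ in \S\ref{smallr}. In \S\ref{nec} we give the lower bounds and finish the
proof of Theorem \ref{main}. The sets of Theorem \ref{threshold} are
constructed in \S\ref{examples}.

\section{Preliminary results}\label{prelim}

By continuity in $t$ and monotone convergence, $\|V^r_E\|_{L^p\to L^q}$ is the
supremum of the corresponding norms for the finite subsets of $E$. We may
therefore work with finite sets, for which $V^r_Ef$ is defined for all
$f\in L^p$. On a unit cube $Q$ we have $V^r_Ef=V^r_E(f\one_{5Q})$. By
H\"older's inequality and summation over cubes,
\begin{equation}\label{local}
\|V^r_E\|_{L^p\to L^q}\lc\|V^r_E\|_{L^p\to L^{\tilde q}},
\qquad p\le q\le\tilde q .
\end{equation}
If $q<\tilde q$ we may put $L^{\tilde q,\infty}$ on the right.

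For $j\ge1$ we write $\delta=\delta_j=2^{-j}$. Let $E_j$ be the union of the
intervals $[k\delta,(k+1)\delta)$, $k\in\Z$, that meet $E$. These sets
decrease, and $\tau_j:=|E_j|\approx\delta N(E,\delta)$. For $h\in[0,1)$ let
$Z_j=E_j\cap\delta(\Z+h)$, so that $\#Z_j=\tau_j/\delta$. Let $m_j$ be smooth
functions supported in
$\{\frac12\le|\xi|\le2,\ |\xi/|\xi|-e_d|\le\frac1{20}\}$, with derivatives
bounded by constants that depend only on $d$ and the order. Define
\[
T^j_tf=\delta^{\frac{d-1}2}e^{-it|D|}m_j(\delta D)f,\qquad
S^r_jf=\Big(\sum_{t\in Z_j}|T^j_tf|^r\Big)^{1/r}.
\]
Sums over $j$ run over $1\le j\le j_{\max}$. All estimates will be uniform in
$j_{\max}$, $h$ and $(m_j)$.

\begin{lemma}\label{model}
Let $1<p\le q<\infty$. If $\|\sum_jS^r_jf\|_q\le A\|f\|_p$ for all $j_{\max}$,
$h$ and $(m_j)$, then $\|V^r_Ef\|_q\lc(1+A)\|f\|_p$. The same holds with
$L^{q,\infty}$ in place of $L^q$.
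\end{lemma}

\begin{proof}
Write $A_t=\sum_{j\ge0}A^j_t$, where $A^j_t$ has frequencies
$2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. The contribution of $j=0$ is dominated
by the convolution of $|f|$ with a bounded, rapidly decreasing function.

Let $j\ge1$ and $F(t)=A^j_tf(x)$. On an interval $I$ of length $\delta$, the
supremum and the total variation of $F$ are at most
$c_I=\delta^{-1}\int_I(|F|+\delta|F'|)$. Hence the supremum plus the
$r$-variation of $F$ over $E$ is at most $4\|(c_I)\|_{\ell^r}$, where $I$ runs
over the intervals that form $E_j$. By Minkowski's inequality this is at most
\[
4\int_0^1\big(\|F\|_{\ell^r(Z_j)}+\|\delta F'\|_{\ell^r(Z_j)}\big)\,dh .
\]
By stationary phase \cite[Ch.~VIII]{St}, for $1\le t\le3$ the multipliers of
$A^j_t$ and $\delta\partial_tA^j_t$ have the form
$\delta^{\frac{d-1}2}\sum_\pm e^{\pm it|\xi|}a_\pm(t,\delta\xi)$, with $a_\pm$
smooth uniformly in $j$. We remove the dependence of the symbol on $t$ by
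writing $a(t,\cdot)=a(1,\cdot)+\int_1^t\partial_sa(s,\cdot)\,ds$ and using
Minkowski's inequality again. A finite angular partition of unity, rotations
and complex conjugation then lead to the operators $T^j_t$.
\end{proof}

Let $k_t$ and $k_{t,s}$ be the convolution kernels of $T^j_t$ and
$T^j_t(T^j_s)^*$, and let
$\Gamma=\{\omega\in S^{d-1}:|\omega-e_d|\le\frac1{10}\}$. For every $N$,
\begin{align}
|k_{t,s}(x)|&\lc\delta^{-1}(1+|x|/\delta)^{-\frac{d-1}2}
\big(1+\big||x|-|t-s|\big|/\delta\big)^{-N},&&t,s\in\R,\label{kts}\\
|k_t(x)|&\lc\delta^{-1}\big(1+\dist(x,t\Gamma)/\delta\big)^{-N},
&&1\le t\le3.\label{kt}
\end{align}
Indeed \eqref{kts}, and \eqref{kt} for $x/|x|\in\Gamma$, follow from
\cite[Lemma 2.1]{AHRS}. For the remaining $x$ we have
$|x-t\xi/|\xi||\gc1+|x|$ on the support of $m_j$, and we integrate by parts.
From \eqref{kt} and Plancherel's theorem we get the cases $(p,q)=(1,1)$,
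$(1,\infty)$ and $(2,2)$ of
\begin{equation}\label{basic}
\|S^p_jf\|_q\lc\delta^{\frac d{p'}-1}\tau_j^{1/q}\|f\|_p,
\qquad1\le p\le q\le p'.
\end{equation}
The other cases follow by complex interpolation.

Two standard facts will be used repeatedly. First, $T^j_t=T^j_tP_j$ for
suitable Littlewood--Paley operators $P_j$, and
\begin{equation}\label{LP}
\big\|(\|P_jf\|_p)_j\big\|_{\ell^{\max(p,2)}}\lc\|f\|_p,\qquad1<p<\infty .
\end{equation}
Second, cutting a function according to its decreasing rearrangement, we can
write
\begin{equation}\label{levels}
f=\sum_{k\in\Z}f_k,\qquad|f_k|\le c_k2^{-k/p}\one_{F_k},\quad|F_k|=2^k,\quad
\|c\|_{\ell^s}\lc\|f\|_{L^{p,s}} .
\end{equation}
When we argue by duality, $w\ge0$ has norm one in $L^{q'}$ and is decomposed in
the same way: $w=\sum_mw_m$, with $0\le w_m\le b_m2^{-m/q'}\one_{G_m}$,
$|G_m|=2^m$ and $\|b\|_{\ell^{q'}}\lc1$. The letter $\eps$ stands for small
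positive numbers which may change from line to line.

\section{Estimates for $q>p'$: Interaction of different frequencies}
\label{above}

Let $\alpha>0$ and put
\[
u=q_\alpha:=2+\tfrac{4\alpha}{d-1},\qquad
\varkappa=\alpha+\tfrac{d-1}2=\tfrac{(d-1)u}4 .
\]
Suppose that
\begin{equation}\label{count}
\#(Z_j\cap I)\le\Lambda_j(|I|/\delta)^\alpha
\quad\text{for all intervals with }|I|\ge\delta ,
\end{equation}
so that $\Lambda_j\ge1$. We set
\[
v_j(\ell)=\Lambda_j\delta^d(\ell/\delta)^\varkappa,\qquad
M_j=\delta^{-1}(\Lambda_j\delta^d)^{2/u}.
\]
The next lemma refines the $TT^*$ argument of \cite{AHRS}. Its $\ell^2$-valued
form is in \cite{Wh} with an $\eps$-loss and in \cite{BRRS} with target
$L^{u,\infty}$. To reach $L^{u,2}$ we use an off-diagonal gain, in the spirit
of Keel and Tao \cite{KT}.

\begin{lemma}\label{L2}
If \eqref{count} holds, then $\|S^2_jf\|_{L^{u,2}}\lc M_j^{1/2}\|f\|_2$.
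\end{lemma}

\begin{proof}
For $g=(g_t)_{t\in Z_j}$ let $T^*g=\sum_t(T^j_t)^*g_t$. We write $g\prec G$ if
$\|g(x)\|_{\ell^2}\le\one_G(x)$ for all $x$. By \eqref{kts} and Schur's test,
the matrix $(k_{t,s}(x))_{t,s\in Z_j}$ has norm
$\lc\delta^{-1}(1+|x|/\delta)^{-(d-1)/2}$ on $\ell^2$. This is
$\lc M_jv_j(\ell)^{-2/u}$ if $|x|\ge\ell$ or if $\ell\le\delta$. Tile $\R^d$ by
cubes $Q$ of side $\ell$, and apply the Cauchy--Schwarz inequality to the pairs
of cubes that touch. For $g\prec G$ and $g'\prec G'$ this gives
\begin{equation}\label{split}
|\langle T^*g,T^*g'\rangle|\lc
\Big(\sum_Q\|T^*(g\one_Q)\|_2^2\Big)^{\frac12}
\Big(\sum_Q\|T^*(g'\one_Q)\|_2^2\Big)^{\frac12}
+M_jv_j(\ell)^{-\frac2u}|G||G'| .
\end{equation}
The first term can be omitted when $\ell\le\delta$.

Let $\ell\ge\delta$. The operator $\one_QT^j_t(T^j_s)^*\one_Q$ has norm
$O(\delta^{d-1})$ on $L^2$. If $|t-s|\ge2\sqrt d\,\ell$, then its norm is
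$O(\delta^{d-1}(|t-s|/\delta)^{-2})$, by \eqref{kts} and Young's inequality.
Schur's test and \eqref{count} give
\begin{equation}\label{cube}
\|T^*(g\one_Q)\|_2^2\lc\delta^{d-1}\Lambda_j(\ell/\delta)^\alpha|G\cap Q|
=M_jv_j(\ell)^{1-\frac2u}|G\cap Q| .
\end{equation}
Choosing $\ell$ with $v_j(\ell)=|G|$ in \eqref{split} we obtain
\begin{equation}\label{restricted}
\|T^*g\|_2^2\lc M_j|G|^{2/u'},\qquad g\prec G.
\end{equation}

Next let $|G|\le|G'|$, and choose $\ell$ with
$v=v_j(\ell)=|G|^{1/4}|G'|^{3/4}$. In \eqref{split} we apply
\eqref{restricted} to $g\one_Q$ and \eqref{cube} to $g'\one_Q$. Since $2/u'>1$,
\[
\frac{|\langle T^*g,T^*g'\rangle|}{M_j(|G||G'|)^{1/u'}}
\lc\Big(\frac v{|G'|}\Big)^{\frac12-\frac1u}
+\Big(\frac{|G||G'|}{v^2}\Big)^{\frac1u}
\lc\Big(\frac{|G|}{|G'|}\Big)^\eps .
\]
Decomposing a general $g$ as in \eqref{levels}, we conclude that
$\|T^*g\|_2\lc M_j^{1/2}\|g\|_{L^{u',2}(\ell^2)}$. The lemma follows by duality.
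\end{proof}

To sum in $j$ we follow Lee and Zhao \cite{LZ} and look for a gain in the
product of two different frequencies. Their gain, for $M_{[1,2]}$, comes from
the bilinear restriction theorem for the cone. Here it comes from the fact that
a set of given measure can be nearly extremal for the frequency $2^j$ only if
it is concentrated at one particular length, which depends on $j$.

\begin{lemma}\label{bilinear}
Suppose that \eqref{count} holds for all $j$, and that
$v_j(\ell)=C_0\delta_j^{\mu}\ell^\varkappa$ for some $C_0,\mu>0$. Then, with
constants independent of $C_0$,
\[
\|S^2_jf\cdot S^2_kf'\|_{u/2}\lc
2^{-\eps|j-k|}(M_jM_k)^{1/2}\|f\|_2\|f'\|_2 .
\]
\end{lemma}

\begin{proof}
Let $j\le k$, $\|f\|_2=\|f'\|_2=1$, $F=M_j^{-1/2}S^2_jf$ and
$F'=M_k^{-1/2}S^2_kf'$. Suppose that $FF'>\lambda$ on a set $G$ with
$0<|G|<\infty$. For $H\subset G$ we have
\begin{equation}\label{CS}
\lambda|H|^2\le\int_HF\ \int_HF',
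\end{equation}
and both integrals are $O(|H|^{1/u'})$ by \eqref{restricted}. Put
$A=2^{\mu(k-j)/2}$ and $\eta=A^{-\frac12(\frac12-\frac1u)}$. Choose $\ell$ so
that
\[
v_j(\ell)=A|G|,\qquad v_k(\ell)=A^{-1}|G| .
\]

Suppose that $\ell>\delta_j$ and that $|G\cap Q|\ge\eta|G|$ for some cube $Q$
of the tiling by cubes of side $\ell$. Take $H=G\cap Q$. By \eqref{cube} for
the index $k$ and duality, $\int_HF'\lc(|G|/A)^{\frac12-\frac1u}|H|^{\frac12}$.
Then \eqref{CS} gives $\lambda\lc\eta|G|^{-2/u}$.

Otherwise take $H=G$. By \eqref{split} and \eqref{restricted} for the index $j$,
\[
\Big(\int_GF\Big)^2\lc\big(\eta^{1-\frac2u}+A^{-\frac2u}\big)|G|^{2/u'} .
\]
In both cases $\lambda|G|^{2/u}\lc A^{-\eps}$, so that
$\|FF'\|_{L^{u/2,\infty}}\lc A^{-\eps}$. By Lemma \ref{L2} and H\"older's
inequality for Lorentz spaces, $\|FF'\|_{L^{u/2,1}}\lc1$. As $u/2>1$, these two
bounds imply the lemma.
\end{proof}

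\begin{proposition}\label{propA}
Let $1<p<\min(2,\frac{d+1}{d-1})$ and $p'<q<\infty$. Then
$\|\sum_jS^p_jf\|_q\lc K_2\|f\|_p$.
\end{proposition}

\begin{proof}
Take $\alpha=\frac{d-1}2(\frac q{p'}-1)$, so that $u=2q/p'$. By the definition
of $K_2$, \eqref{count} holds with $\Lambda_j=CK_2^q\delta^{q/p-d}$. Then
$M_j\approx K_2^{p'}\delta^{p'-2}$, and Lemma \ref{bilinear} applies with
$\mu=\frac qp-\frac{(d-1)q}{2p'}$, which is positive because
$p<\frac{d+1}{d-1}$.

Consider the bilinear map
$(f,f')\mapsto(T^j_tf\cdot T^k_sf')_{(t,s)\in Z_j\times Z_k}$. Lemma
\ref{bilinear} bounds it from $L^2\times L^2$ to $L^{u/2}(\ell^2)$. By
\eqref{basic} it maps $L^1\times L^1$ to $L^\infty(\ell^1)$ with norm
$O(\delta_j^{-1}\delta_k^{-1})$. We interpolate, with weight $2/p'$ on the first
bound. Since $M_j^{1/p'}\delta_j^{-(1-2/p')}\approx K_2$, we get
\[
\|S^p_jf\cdot S^p_kf\|_{q/2}\lc K_2^2\,2^{-\eps|j-k|}\|P_jf\|_p\|P_kf\|_p .
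\]
Now sum over $j$ and $k$, using $q/2>1$ and \eqref{LP}.
\end{proof}

\section{Estimates for $q\le p'$}\label{below}

\begin{proposition}\label{propB}
Let $1<p<q\le p'$ and $r>p$. Then $\|\sum_jS^r_jf\|_q\lc K_1\|f\|_p$.
\end{proposition}

Note that $p<2$. Let $\kappa_j=\delta_j^{d/p'-1}\tau_j^{1/q}$, and group the
indices $j\le j_{\max}$ into the blocks
$\cJ_n=\{j:2^{-n}<\tau_j\le2^{1-n}\}$. Empty blocks are ignored. If
$j^*=\max\cJ_n$, then
\begin{equation}\label{block}
\sum_{j\in\cJ_n}\kappa_j^{p'}\lc
\tau_{j^*}^{p'/q}\sum_{j\le j^*}\delta_j^{d-p'}\lc K_1^{p'} .
\end{equation}
We decompose $f$ and $w$ as in \S\ref{prelim}, and we have to estimate the sum
of the numbers $I_{jkm}=\int w_m\,S^r_jf_k$.

\subsection{The case $q<p'$}
For all $(\tilde p,\tilde q)$ near $(p,q)$ we have $S^r_j\le S^{\tilde p}_j$,
and \eqref{basic} applies. Therefore
\[
I_{jkm}\lc\kappa_jc_kb_m\,(\delta_j^d2^{-k})^{\frac1p-\frac1{\tilde p}}
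(\tau_j2^{-m})^{\frac1{\tilde q}-\frac1q}.
\]
We may choose the signs of both exponents, so
$I_{jkm}\lc\kappa_jc_kb_m2^{-\eps|k+jd|}2^{-\eps|m+n|}$ for $j\in\cJ_n$. Put
$\tilde c_j=\sum_kc_k2^{-\eps|k+jd|}$ and
$\tilde b_n=\sum_mb_m2^{-\eps|m+n|}$. By \eqref{block}, H\"older's inequality
and $q'<p'$,
\[
\sum_{j,k,m}I_{jkm}\lc\sum_n\tilde b_n\sum_{j\in\cJ_n}\kappa_j\tilde c_j
\lc K_1\|\tilde b\|_{\ell^{p'}}\|\tilde c\|_{\ell^p}\lc K_1\|f\|_p .
\]

\subsection{The case $q=p'$}
Now \eqref{basic} localizes only the sum $k+m$. We need to know in addition
that a fixed set is nearly extremal for few blocks. (For this kind of
reasoning compare Christ \cite{Ch}.) Let
$\Omega_j=\{\rho\omega:\rho\in E_j,\ \omega\in\Gamma\}$.

\begin{lemma}\label{annuli}
For measurable $H\subset\R^d$, $y\in\R^d$ and $j,k\ge1$,
\begin{align}
\int_HS^1_jf&\lc\delta_j^{-1}\sup_z|H\cap(z+\Omega_j)|\ \|f\|_1,\label{an1}\\
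\int_{y+\Omega_k}(S^2_jf)^2&\lc\delta_j^{d-2}\tau_k\|f\|_2^2 .\label{an2}
\end{align}
\end{lemma}

\begin{proof}
A ball of radius $\delta=\delta_j$ centered in $\Omega_j$ meets $\Omega_j$ in a
set of measure $\gc\delta^d$. Thus \eqref{kt} gives
\[
\sum_{t\in Z_j}|k_t(x)|\lc\delta^{-1}\int\delta^{-d}(1+|z|/\delta)^{-d-1}
\one_{\Omega_j}(x-z)\,dz,
\]
and \eqref{an1} follows.

The phase $\theta\cdot\omega$ has nondegenerate mixed Hessian near
$\Gamma\times\Gamma$. By H\"ormander's theorem \cite[Ch.~IX, \S1]{St}, the
kernel $e^{i\lambda\theta\cdot\omega}$ defines an operator of norm
$O(\lambda^{-(d-1)/2})$ on $L^2(\Gamma)$. Writing $\xi$ in polar coordinates
and using Plancherel's theorem in $t$, we get for $1\le\rho\le3$
\[
\int_\Gamma\int_\R|T^j_tf(y+\rho\omega)|^2\,dt\,d\omega
\lc\delta^{d-1}\|f\|_2^2 .
\]
The function $t\mapsto T^j_tf(x)$ has frequencies $O(\delta^{-1})$, so
$(S^2_jf)^2\lc\delta^{-1}\int_\R|T^j_tf|^2dt$. Integration over $\rho\in E_k$
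gives \eqref{an2}.
\end{proof}

\begin{lemma}\label{few}
Let $1<p<2$ and let $\tilde p$ be sufficiently close to $p$. For every set $G$
with $0<|G|<\infty$ there are $\chi_n\ge0$ with $\|\chi\|_{\ell^{p'}}\lc1$ and
\[
\int_GS^{\tilde p}_jf\lc\chi_n\,\delta_j^{\frac d{\tilde p'}-1}
\tau_j^{\frac1{\tilde p'}}|G|^{\frac1{\tilde p}}\|f\|_{\tilde p},
\qquad j\in\cJ_n .
\]
\end{lemma}

\begin{proof}
Let $\Omega^n=\Omega_{\min\cJ_n}$. It contains $\Omega_j$ for all $j\in\cJ_n$.
For each $i\ge0$ we run the following procedure. Start with $R=G$ and go
through the blocks in decreasing order of $n$. At stage $n$, as long as
$|R\cap(y+\Omega^n)|>2^{-i}|G|$ for some $y$, remove such an intersection from
$R$. Let $G^i_n$ be the set removed at stage $n$, let $R^i_n$ be what is left
after that stage, and let $\mu^i_n=|G^i_n|/|G|$. Then $\sum_n\mu^i_n\le1$, each
nonzero $\mu^i_n$ exceeds $2^{-i}$, and $G^i_n$ is covered by at most $2^i$
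translates of $\Omega^n$.

Fix $n$ and $j\in\cJ_n$. We have $R^0_n=G$. The set $\bigcap_iR^i_n$ is null,
since it meets every translate of $\Omega^n$ in a null set. Up to a null set,
$G$ is therefore covered by the sets
\[
H=R^{i-1}_n\cap G^i_{n'},\qquad i\ge1,\quad n'\ge n.
\]
For such $H$, Lemma \ref{annuli} and \eqref{basic} give
\[
\int_HS^1_jf\lc\delta^{-1}2^{-i}|G|\,\|f\|_1,\qquad
\int_HS^2_jf\lc\big(\mu^i_{n'}|G|\,\delta^{d-2}\tau_j
\min(1,2^{i+n-n'})\big)^{\frac12}\|f\|_2 .
\]
Let $a=1/\tilde p'$. Interpolating and summing over $H$, we obtain the stated
inequality with
\[
\chi_n=\sum_{i\ge1}2^{-i(1-2a)}\sum_{n'\ge n}(\mu^i_{n'})^a\min(1,2^{i+n-n'})^a .
\]
By the properties of $\mu^i_n$, the sequence $((\mu^i_n)^a)_n$ has
$\ell^{p'}$ norm at most $2^{i|a-1/p'|}$. Young's inequality gives
$\|\chi\|_{\ell^{p'}}\lc\sum_{i\ge1}i\,2^{-i(1-2a-|a-1/p'|)}$. The series
converges when $a$ is close to $1/p'<1/2$.
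\end{proof}

We return to Proposition \ref{propB} with $q=p'$. Apply Lemma \ref{few} to
$G_m$ and $P_jf_k$, with $1/\tilde p=1/p\pm\eps$ and $\eps$ so small that
$\tilde p<\min(r,2)$. With $e_j=\lfloor\log_2(\delta_j^d\tau_j)\rfloor$ we get
\[
I_{jkm}\lc K_1\,c_kb_m\,x_{jk}\,y_{jm}\,2^{-\eps|k+m-e_j|}.
\]
Here $c_kx_{jk}$ is the sum of $2^{k(1/p-1/\tilde p)}\|P_jf_k\|_{\tilde p}$
over the two values of $\tilde p$, and for $j\in\cJ_n$, $K_1y_{jm}$ is the sum
of the two numbers $\kappa_j\chi_n$ associated with $G_m$. By \eqref{LP} and
\eqref{block},
\[
\sup_k\sum_jx_{jk}^{p'}\lc1,\qquad\sup_m\sum_jy_{jm}^{p'}\lc1 .
\]
The integers $e_j$ decrease strictly. If the value of $k+m-e_j$ is fixed, any
two of the indices $j,k,m$ therefore determine the third. H\"older's inequality
bounds the sum of $c_kb_mx_{jk}y_{jm}$ over such triples by
\[
\Big(\sum_{j,k}c_k^px_{jk}^{p'}\Big)^{\frac1{p'}}
\Big(\sum_{j,m}b_m^py_{jm}^{p'}\Big)^{\frac1{p'}}
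\Big(\sum_{k,m}c_k^pb_m^p\Big)^{1-\frac2{p'}}
\lc\|c\|_{\ell^p}\|b\|_{\ell^p}.
\]
As $q'=p$, summation over the values of $k+m-e_j$ completes the proof of
Proposition \ref{propB}. \qed

\section{Estimates for $r<p$: The role of decoupling}\label{smallr}

In this section $d\ge3$ and $E\in\cE(\gamma)$. Let $P=q_1=\frac{2(d+1)}{d-1}$.
We use the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.2]{BD}.
Let $R\ge1$, and cover the $O(R^{-1})$-neighborhood of the truncated light cone
in $\R^{d+1}$ by boundedly overlapping sectors $\theta$ of aperture
$\approx R^{-1/2}$. If $\widehat{F_\theta}$ is supported in $\theta$, then
$\|\sum F_\theta\|_P\lc_\eps R^\eps(\sum\|F_\theta\|_P^2)^{1/2}$. By H\"older's
inequality,
\begin{equation}\label{dec}
\Big\|\sum_\theta F_\theta\Big\|_P\lc_\eps
R^{\frac1P+\eps}\Big(\sum_\theta\|F_\theta\|_P^P\Big)^{1/P}.
\end{equation}
A direct application would lose a factor $\delta^{-\eps}$. We trade this for a
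small power of the number of spatial points, by a variant of Tao's argument
with sparse families of balls \cite{Tao}.

\begin{lemma}\label{sparse}
If $G\subset\delta\Z^d$ has at most $n$ points, then for every $\eps>0$
\[
\|S^P_jf\|_{\ell^P(G)}\lc_\eps n^\eps\delta^{-1/P}\|f\|_P .
\]
\end{lemma}

\begin{proof}
We may assume that $n\ge100d$. Let $\lambda=\delta^{-1}$ and
$Uf(x,t)=e^{-it|D|}m_j(D)f(x)$. Note that $(d-1)(\frac12-\frac1P)=\frac2P$.
After rescaling, the claim is
\begin{equation}\label{resc}
\|Uf\|_{\ell^P(G\times Z)}\lc n^\eps\lambda^{2/P}\|f\|_P,
\end{equation}
where now $G\subset\Z^d$, and $Z\subset[\lambda,3\lambda]$ is $1$-separated.

Fix a large integer $L$. Let $R_i=n^{(d+1)^i}$ and
$\nu_i(x)=\#(G\cap B(x,R_i))$. For each $x\in G$ there is $0\le i<L$ with
$\nu_{i+1}(x)\le n^{1/L}\nu_i(x)$. It suffices to treat the set $G_i$ of those
$x\in G$ for which this holds with a given $i$.

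Suppose first that $R:=R_i\le\lambda$. Let $\cC$ be a maximal $3R$-separated
subset of $G_i$, and let $c\in\cC$. For the $c'\in\cC$ with
$|c-c'|\le R_{i+1}/4$, the balls $B(c',R)$ are disjoint and
\[
B(c',R)\subset B(c,R_{i+1}/2)\subset B(c',R_{i+1}).
\]
Each of them contains at least the fraction $n^{-1/L}$ of the points of
$G\cap B(c,R_{i+1}/2)$. Hence there are at most $n^{1/L}$ such $c'$.

Let $Q_c$ be the cube with side $R$ and center $c$, and let
$U_c=\one_{Q_c\times\R}U$. Plancherel's theorem in $(x_1,\dots,x_{d-1},t)$
gives $\|U_c\|_{2\to2}^2\lc R$. If $|c-c'|>R_{i+1}/4$, then the rescaled form
of \eqref{kts} and Schur's test give
$\|U_cU_{c'}^*\|_{2\to2}\lc R^d/R_{i+1}\le1/n$. Consequently
\begin{equation}\label{energy}
\sum_{c\in\cC}\|U_cf\|_2^2\lc Rn^{1/L}\|f\|_2^2 .
\end{equation}

Choose nonnegative Schwartz functions $\psi$ on $\R^d$ and $\psi_0$ on $\R$,
with compactly supported Fourier transforms, that are $\ge1$ on the balls of
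radius $3$ about the origin. Put
\[
W(x,t)=\psi_0(t/\lambda)\sum_{c\in\cC}\psi((x-c)/R).
\]
Then $W$ is bounded, $W\ge1$ on $G_i\times Z$, and $W$ has frequencies
$O(1/R)$. Split $Uf=\sum_\theta Uf_\theta$ by a smooth angular partition of
unity of aperture $R^{-1/2}$, and let $F_\theta=W\,Uf_\theta$. Since
$W^2\lc\sum_{z\in\Z^d}(1+|z|)^{-d-1}\sum_c\one_{Q_c+Rz}(x)$, it follows from
\eqref{energy} and translation invariance that
\begin{equation}\label{two}
\sum_\theta\|F_\theta\|_2^2\lc Rn^{1/L}\|f\|_2^2 .
\end{equation}
At time $t$, the piece of $U$ corresponding to a sector of aperture
$(R+|t|)^{-1/2}$ has a kernel with $L^1$ norm $O(1)$; see
\cite[Ch.~IX, \S4]{St}. Each $\theta$ splits into $O((1+|t|/R)^{(d-1)/2})$ such
sectors. By the decay of $\psi_0$,
\begin{equation}\label{infty}
\sup_\theta\|F_\theta\|_\infty\lc(\lambda/R)^{\frac{d-1}2}\|f\|_\infty .
\end{equation}
The function $W\,Uf$ has bounded frequencies, so its $\ell^P$ norm on a
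$1$-separated set is controlled by its $L^P$ norm. Interpolating \eqref{two}
with \eqref{infty} and using \eqref{dec}, we get for every $\eps_1>0$
\[
\|Uf\|_{\ell^P(G_i\times Z)}\lc
R^{\frac1P+\eps_1}(Rn^{1/L})^{\frac1P}(\lambda/R)^{\frac2P}\|f\|_P
\le R_L^{\eps_1}n^{1/L}\lambda^{\frac2P}\|f\|_P .
\]

If $R_i>\lambda$, we take $R=\lambda$ and $W=\psi_0(t/\lambda)$. Then
\eqref{two} follows from Plancherel's theorem, and the rest is unchanged.
Choosing first $L$ large and then $\eps_1$ small proves \eqref{resc}.
\end{proof}

Let $\cD$ be the convex hull of $(0,0)$, $(\frac1P,\frac1P)$,
$(\frac12,\frac1{q_\gamma})$ and $(1,0)$.

\begin{lemma}\label{smoothing}
If $(\frac1p,\frac1q)$ is an interior point of $\cD$, then
$\|S^p_jf\|_q\lc\delta^{\frac dq-\frac1p}\|f\|_p$.
\end{lemma}

\begin{proof}
Let $G\subset\delta\Z^d$ have $n$ points. We claim that
\begin{equation}\label{lattice}
\sum_{x\in G}S^p_jf(x)\lc_\eps n^{1-\frac1q+\eps}\delta^{-\frac1p}\|f\|_p,
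\qquad(\tfrac1p,\tfrac1q)\in\cD .
\end{equation}
By interpolation, with $G$ fixed, it suffices to check the four points that
define $\cD$. At $(0,0)$ and $(1,0)$ we use \eqref{kt}, and at
$(\frac1P,\frac1P)$ we use Lemma \ref{sparse}. At
$(\frac12,\frac1{q_\gamma})$ we use Lemma \ref{L2} with $\alpha=\gamma$ and
$\Lambda_j\approx1$, together with
$\|S^2_jf\|_{\ell^q(\delta\Z^d)}\lc\delta^{-d/q}\|S^2_jf\|_q$. The last
inequality holds because $T^j_t=P_jT^j_t$.

For an interior point we apply \eqref{lattice} with a slightly smaller $q$.
The decreasing rearrangement of $S^p_jf$ on $\delta\Z^d$ is then
$O(n^{-1/q-\eps}\delta^{-1/p}\|f\|_p)$, and so
$\|S^p_jf\|_{\ell^q(\delta\Z^d)}\lc\delta^{-1/p}\|f\|_p$. It remains to
integrate over the translates of the lattice.
\end{proof}

\begin{proposition}\label{propC}
Let $p_\gamma\le r<p<q<\infty$ and
$\frac dq\le\frac1p+\gamma(\frac1r-\frac1p)$. Then
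$\|\sum_jS^r_jf\|_q\lc K_3\|f\|_p$.
\end{proposition}

\begin{proof}
The point $(\frac1p,\frac1q)$ lies in the quadrangle with vertices $(0,0)$,
$(\frac1r,0)$, $(\frac1r,\frac1{dr})$ and $(x_0,x_0)$, where
\[
x_0=\tfrac\gamma{r(d-1+\gamma)}\le\tfrac1{dr}<\tfrac1{d+1}\le\tfrac1P .
\]
More precisely, it lies in the interior or on the open edge between the last
two vertices. All four vertices belong to $\cD$, because $Q_4(\gamma)$ lies on
the segment from $(\frac12,\frac1{q_\gamma})$ to $(1,0)$. Moreover $(x_0,x_0)$
is in the relative interior of the diagonal edge of $\cD$. Hence
$(\frac1p,\frac1q)$ is an interior point of $\cD$, and $q>2$.

By H\"older's inequality in $t$ and Lemma \ref{smoothing}, for all $\tilde q$
near $q$,
\[
\|S^r_jf\|_{\tilde q}\lc(\#Z_j)^{\frac1r-\frac1p}
\delta^{\frac d{\tilde q}-\frac1p}\|P_jf\|_p
\lc K_3\,\delta^{\frac d{\tilde q}-\frac dq}\|P_jf\|_p .
\]
Thus $\int w_mS^r_jf\lc K_3b_m2^{-\eps|m+jd|}\|P_jf\|_p$. The sum over $j$ and
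$m$ is $\lc K_3\|b\|_{\ell^{q'}}\|(\|P_jf\|_p)_j\|_{\ell^q}$, and \eqref{LP}
applies since $q>\max(p,2)$.
\end{proof}

\section{Necessary conditions: Proof of Theorem \ref{main}}\label{nec}

We show that $K_1+K_2+K_3\lc\|V^r_E\|_{L^p\to L^q}$ for all $E$, all $r$ and
all $1<p\le q<\infty$. The examples are quantitative forms of known ones:
Stein's example, the spherical caps of \cite[\S4.4]{AHRS} and \cite{RS}, and
the families of shells in \cite{BORSS,Wh}.

\subsection{The quantity $K_1$}
Let $f(y)=(\delta+|y|)^{1-p'}$ for $|y|\le3$ and $f=0$ elsewhere, and let
$\Phi=\int_\delta^1s^{d-p'-1}ds$. Then $\|f\|_p^p\lc\Phi$. If $t\in E$ and
$||x|-t|\le\delta$, then
\[
A_tf(x)\gc\int_0^1(\delta+s)^{1-p'}s^{d-2}\,ds\gc\Phi .
\]
These $x$ form a set of measure $\gc\delta N(E,\delta)$.

\subsection{The quantity $K_2$}
Let $\rho\in E\cap I$ and $s=(\delta/|I|)^{1/2}\ge\delta^{1/2}$. Write
$y=(y',y_d)$, and let $f$ be the indicator function of
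$\{||y|-\rho|\le\delta,\ |y'|\le s\}$. Then $\|f\|_p^p\lc\delta s^{d-1}$. Let
$c>0$ be small and $t\in E\cap I$. If $|x'|\le c\delta/s$ and
$|x_d+t-\rho|\le c\delta$, then for unit vectors $\omega$ with
$|\omega-e_d|\le cs$,
\[
|x+t\omega|^2=(x_d+t)^2+|x'|^2+2t\,x'\cdot\omega'+2tx_d(\omega_d-1)
=\rho^2+O(c\delta),
\]
and $|x'+t\omega'|\le s$. Hence $M_Ef\gc s^{d-1}$ on a set of measure
$\gc\delta N(E\cap I,\delta)(\delta/s)^{d-1}$.

\subsection{The quantity $K_3$}
Let $t_1<\dots<t_n$ be a maximal $3\delta$-separated subset of $E$, so that
$n\approx N(E,\delta)$. Let $f(y)=(-1)^i$ if $||y|-t_i|\le\delta$, and $f=0$
elsewhere. Then $\|f\|_p^p\lc n\delta$. For $|x|\le\delta$ we have
$A_{t_i}f(x)=(-1)^i$, and so $V^r_Ef(x)\ge n^{1/r}$.

\begin{proof}[Proof of Theorem \ref{main}]
The three examples give the lower bound. For the upper bound assume that the
$K_i$ are finite. Note that $K_i\gc1$, and that $K_2<\infty$ forces $q\le dp$.
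We use Lemma \ref{model}, and we note that $p_1<\min(2,\frac{d+1}{d-1})$.

If $p<p_\gamma$ then $r>p$, and Propositions \ref{propA} and \ref{propB} apply.

Suppose that $p_\gamma\le p\le r$. For the pair $(p_\gamma,dp_\gamma)$ the
exponent $\alpha$ in the proof of Proposition \ref{propA} equals $\gamma$, and
$K_2\lc1$ by \eqref{assouad}. Thus
$V^{p_\gamma}_E:L^{p_\gamma}\to L^{dp_\gamma}$. We linearize by choosing the
radii as measurable functions of $x$, and interpolate with the $L^\infty$ bound
for $V^\infty_E$. This gives $\|V^p_E\|_{L^p\to L^{dp}}\lc1$, and
\eqref{local} finishes this case.

Suppose finally that $p_\gamma\le r<p$, and define $\tilde q$ by
$\frac d{\tilde q}=\frac1p+\gamma(\frac1r-\frac1p)$. If $q\ge\tilde q$ we use
Proposition \ref{propC}. If $q<\tilde q$ we use it for $(p,\tilde q)$, where
$K_3\lc1$ by \eqref{assouad}, and then apply \eqref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
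The three inequalities imply $K_1+K_2+K_3<\infty$, and this sum is infinite if
one of them is strictly reversed. Since $E\in\cE(1)$, and $E\in\cE(\gamma')$
for $\gamma<\gamma'\le1$, Theorem \ref{main} settles the case $p<q$. If the
inequalities hold for $q=p$, then they hold for a slightly larger $q$, and we
use \eqref{local}.
\end{proof}

\section{Two Cantor sets: Proof of Theorem \ref{threshold}}\label{examples}

\subsection{Choice of the exponents}
We first fix $0<\beta<1$ with $\beta\le\gamma$, $r<p_\beta$ and
\begin{equation}\label{betacond}
\tfrac d{q_\beta}-\tfrac12>\beta(\tfrac1r-\tfrac12).
\end{equation}
If $r<p_\beta$ for $\beta=\min(\gamma,\frac12)$, this $\beta$ will do, as
$d/q_\beta\ge1$. Otherwise $r\ge p_{1/2}=\frac d{d-1}$. Then \eqref{betacond}
holds for every $\beta<1$, because $\frac d{q_1}>\frac{d-1}d$, and we take
$\beta$ just below $\gamma$.

Put $\vartheta=\frac12\min(\beta,1-\beta)$ and
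$q_*=2+\frac{4\beta}{d-1+2\vartheta}<q_\beta$. For $r\le p\le2$ define $q$ by
\begin{equation}\label{qdef}
\tfrac1q=\tfrac2{p'q_\beta}
+2(\tfrac1r-\tfrac1p)(\tfrac1{q_*}-\tfrac1{q_\beta}),
\end{equation}
and let
\begin{align*}
\Delta_1&=\tfrac dq-\tfrac1p-\beta(\tfrac1r-\tfrac1p),\\
\Delta_2&=\tfrac{d-1}2-\tfrac{d+1}2(\tfrac1p-\tfrac1q)
-\beta(\tfrac1r-\tfrac1p+\tfrac1q)
=\Delta_1-\tfrac{d-1+2\beta}2\big(\tfrac1q-\tfrac2{p'q_\beta}\big).
\end{align*}
The quantity $\Delta_1$ is affine in $1/p$. It is negative at $p=r$ because
$r<p_\beta$, and positive at $p=2$ by \eqref{betacond}. At its zero we have
$\Delta_2<0$ and $q\ge dr>2$. We can therefore fix $p\in(r,2)$ with $q>2$ and
\[
\Delta_2<0<\Delta_1 .
\]

\subsection{Construction of the sets}
Let $B$ be a large integer, with $\log_B16<\min(\Delta_1,-\Delta_2)$. There is
a set $D'$ of integers in $[0,B/4]$ such that
\begin{equation}\label{digits}
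B^\beta/8\le\#D'\le B^\beta,\qquad
\#(D'\cap(D'+v))\le B^{\beta-\vartheta}\quad\text{for }v\ne0 .
\end{equation}
Indeed, select each integer independently with probability $B^{\beta-1}$. For
$v\ne0$ the pairs $\{x,x+v\}$ split into two families of disjoint pairs. So
$\#(D'\cap(D'+v))$ is a sum of two binomial variables with means at most
$B^{2\beta-1}\le B^{\beta-2\vartheta}$. Chernoff's inequality shows that
\eqref{digits} holds with probability tending to one as $B\to\infty$. From now
on constants may depend on $B$.

Let $D=\{0,1,\dots,\#D'-1\}$, and define
\[
E=\Big\{1+\sum_{i\ge1}a_iB^{-i}:a_i\in D\Big\},\qquad
E'=\Big\{1+\sum_{i\ge1}a_iB^{-i}:a_i\in D'\Big\}.
\]
If two such expansions first differ in place $i$, then the two numbers are
ordered like their $i$-th digits, and their distance is between $B^{-i}/2$ and
$B^{1-i}$. Hence $E,E'\in\cE(\beta)\subset\cE(\gamma)$, and the increasing
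bijection $D\to D'$ induces an increasing bi-Lipschitz map $E\to E'$. Extending
it affinely to the complementary intervals proves (i). We write $X_n$ and
$X_n'$ for the sets of sums $\sum_{i\le n}a_iB^{-i}$ with digits in $D$ and
$D'$, respectively.

\subsection{The lower bound for $E$}
Let $\delta=B^{-n}$ and $N=\#X_n\ge8^{-n}\delta^{-\beta}$. Since $D$ is an
arithmetic progression, $Y=1+X_n+X_n$ has at most $2^nN$ elements. Let $c>0$ be
small. With independent random signs $\epsilon_\rho$, put
\[
f=\sum_{\rho\in Y}\epsilon_\rho\one_{\Pi_\rho},\qquad
\Pi_\rho=\{|y'|\le c\delta^{1/2},\ |y_d-\rho|\le\delta/4\}.
\]
Then $\|f\|_p^p\lc2^nN\delta^{(d+1)/2}$. Let $z\in X_n$,
$|x'|\le c\delta^{1/2}/2$ and $|x_d-z|\le\delta/8$. For $y\in\Pi_\rho$ we have
$||x-y|-(\rho-z)|<\delta/2$. So for $t\in1+X_n\subset E$, the sphere with
center $x$ and radius $t$ meets only the plate $\Pi_{t+z}$, and
$\epsilon_{t+z}A_tf(x)\gc\delta^{(d-1)/2}$. Different $t$ give independent
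signs. Therefore $\mathbb E\,V^r_Ef(x)\gc\delta^{(d-1)/2}N^{1/r}$ on a set of
measure $\gc N\delta^{(d+1)/2}$, and
\begin{equation}\label{lowerE}
\|V^r_E\|_{L^p\to L^q}\gc16^{-n}B^{-n\Delta_2}\longrightarrow\infty
\qquad(n\to\infty).
\end{equation}

\subsection{The upper bound for $E'$}
Consider the operators of \S\ref{prelim} for $E'$. Given $\delta=2^{-j}$,
choose $n$ with $B^{-n}\le\delta<B^{1-n}$. Label each $t\in Z_j$ by an element
of $X_n'$ within $O(\delta)$ of $t-1$; each label is used $O(1)$ times. Let
$|g_t|\le\one_G$ for all $t\in Z_j$. For an integer $k\ge0$ we split
\[
\|T^*g\|_2^2=\sum_{t,s\in Z_j}\langle(T^j_t)^*g_t,(T^j_s)^*g_s\rangle
\]
according to the number of digits in which the labels of $t$ and $s$ differ.

There are $O(2^nB^{\beta k}\delta^{-\beta})$ pairs whose labels differ in fewer
than $k$ digits, and none if $k=0$. Each contributes $O(\delta^{d-1}|G|)$.

The difference $v\in B^{-n}\Z$ of two labels determines the differences of
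their digits, because these lie in $[-B/4,B/4]$. If at least $k$ of them are
nonzero, then $1+|v|/\delta\gc B^k$, and by \eqref{digits} the value $v$ is
taken by $O(\delta^{-\beta}B^{-\vartheta k})$ pairs. Summing \eqref{kts} over
$v$, we find that the sum of $|k_{t,s}(x)|$ over all these pairs is
$O(\delta^{-1-\beta}B^{-k(\vartheta+\frac{d-1}2)})$, uniformly in $x$.

Altogether
\[
\|T^*g\|_2^2\lc2^n\delta^{-1-\beta}|G|^2
\Big(B^{\beta k}\frac{\delta^d}{|G|}+B^{-k(\vartheta+\frac{d-1}2)}\Big),
\]
where the first term is absent for $k=0$. We take $k=0$ if $|G|\le\delta^d$,
and otherwise we take $k$ with
$B^{k(\beta+\vartheta+\frac{d-1}2)}\approx|G|/\delta^d$. In both cases the
bracket is $O((\delta^d/|G|)^{2/q_*})$. By duality this proves
\begin{equation}\label{three}
\int_GS^{\tilde r}_jf\lc2^n
\delta^{\frac d{\tilde q}-\frac1{\tilde p}
-\beta(\frac1{\tilde r}-\frac1{\tilde p})}
|G|^{1-\frac1{\tilde q}}\|f\|_{\tilde p}
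\end{equation}
for $(\tilde p,\tilde q,\tilde r)=(2,q_*,1)$. The same inequality holds for
$(2,q_\beta,2)$ by Lemma \ref{L2}, and for $(1,\infty,1)$ by \eqref{basic}. We
interpolate these three cases with the weights $2(\frac1r-\frac1p)$,
$\frac2{r'}$ and $1-\frac2{p'}$. By \eqref{qdef} the result is \eqref{three}
for $(p,q,r)$, that is,
\[
\|S^r_jf\|_{L^{q,\infty}}\lc\delta_j^{\Delta_1-\log_B2}\|f\|_p .
\]
This is summable in $j$. By Lemma \ref{model} and \eqref{local},
$V^r_{E'}$ maps $L^p$ to $L^{\tilde q}$ whenever $p\le\tilde q<q$. For
$\tilde q$ close to $q$, the argument leading to \eqref{lowerE} still shows
that $V^r_E$ does not. This proves Theorem \ref{threshold}. \qed

\end{document}
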